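\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newenvironment{proof}{\noindent\textbf{Proof\ }}{\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{Singularity Formation and Energy Concentration for the Fully Viscous
Hou--Lei Model with Smooth Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 3D model of Hou and Lei is obtained from the axisymmetric Navier--Stokes
equations by deleting the convection term. We prove that this model, with full
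viscosity and in the whole space, develops a finite time singularity from rest
under a smooth, compactly supported, axisymmetric force acting on the swirl
alone. At the singular time all but an arbitrarily small part of the energy
collapses into one point, so the energy equality fails at fixed viscosity. The
result holds for the generalized model in every dimension $n\ge5$, where $n=5$ is
the physical case. For $n\le4$ solutions are globally regular. The unforced
problem is not settled here.
\end{abstract}

\section{Introduction}

A basic way to study the regularity problem for the 3D Navier--Stokes equations
\cite{Fef} is to remove one term and ask what the remaining structure allows.
Hou and Lei \cite{HL09a} did this for the convection term. For an axisymmetric
flow, let $u,\omega,\psi$ be the angular components of the velocity, the
vorticity and the stream function, each divided by $r$. Dropping convection and
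allowing a force on the swirl gives
\begin{align}
u_t&=\nu\Delta u+2u\psi_z+f,\label{eq-u}\\
\omega_t&=\nu\Delta\omega+(u^2)_z,\qquad -\Delta\psi=\omega,\label{eq-w}
\end{align}
with $\Delta=\p_r^2+\frac3r\p_r+\p_z^2$. This is the Laplacian of $\R^5$ acting
on axisymmetric functions. Following Hou, Shi and Wang \cite{HSW}, we pose the
system for $X=(x,z)\in\R^{n-1}\times\R$, and we call a function axisymmetric if
it depends only on $r=|x|$ and $z$. The 3D model is the case $n=5$, in which the
physical force is $rfe_\theta$. The model has the Navier--Stokes scaling, an
energy identity for
\[
E(t)=\int\big(u^2+2|\nabla\psi|^2\big)\,dX,
\]
and a partial regularity theory of Caffarelli--Kohn--Nirenberg type \cite{HL09b}.

Hou and Lei gave numerical evidence that the viscous model can nevertheless
become singular. Hou, Shi and Wang \cite{HSW} proved blow-up when $\nu=0$, and
also when viscosity acts on $\omega$ only. Their unconditional results for the
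model use a Robin boundary condition through which energy can enter. Their method
rests on a linear equation for $\log u$, which is lost when $u$ diffuses. Further
inviscid results are in \cite{HL12,HLLWZ}.

We treat the model with both viscous terms, without boundaries, and in the
physical dimension. As in alternative (C) of \cite{Fef}, we allow a smooth force.

\begin{theorem}\label{main}
Let $n\ge5$, $\nu>0$, $E_*>0$, $\epsilon_0>0$ and $0<\delta\le 1/(2n)$. There are
$T>0$ and an axisymmetric $f\in C_c^\infty(\R^n\times(0,\infty))$, vanishing for
$t\ge T$, such that the solution of \eqref{eq-u}--\eqref{eq-w} with zero initial
data is smooth on $[0,T)$ and has the following properties as $t\uparrow T$.
\begin{itemize}
\item[(i)] The support of $u(t)$ shrinks to the origin, and
\[
C^{-1}(T-t)^{-1-\delta}\le\|u(t)\|_{L^\infty}\le C(T-t)^{-1-\delta}.
\]
\item[(ii)] $u(t)\to0$ strongly and $\nabla\psi(t)\rightharpoonup\nabla\psi_*$
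weakly in $L^2$, where $\|\nabla\psi_*\|_{L^2}\le\epsilon_0$.
\item[(iii)] $E(t)\to E_*+2\|\nabla\psi_*\|_{L^2}^2$ and, as measures,
\[
\big(u^2+2|\nabla\psi|^2\big)\,dX\ \rightharpoonup\
E_*\,\delta_{X=0}+2|\nabla\psi_*|^2\,dX .
\]
\end{itemize}
\end{theorem}

Thus every continuation that is weakly continuous in $L^2$ loses the energy $E_*$
at the instant $T$. Since all derivatives of $f$ vanish at $t=T$, we may also
restart the solution shortly before $T$. This gives smooth data with energy close
to $E_*$ that collapse in the same way under a force as small as we like in any
given $C^k$ norm.

We do not prove blow-up for $f=0$. The force is tiny near the singular time, but
the construction uses it at every scale.

The proof has four steps. The first is an observation about travelling waves. If
$\nu=0$ and a wave moves in the negative $z$ direction with speed $c$, then
$\omega=u^2/c$. The logarithmic form of \eqref{eq-u} used in \cite{HSW} then shows
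that
\[
\log u^2-\frac4c\,\psi\quad\text{is independent of }z .
\]
When $\psi\gg c$, the swirl inside the wave is exponentially larger than the swirl
ahead of it. A force that lays down a very small amount of swirl in front of the
wave, and removes it behind, is then enough to carry the wave along.

In the second step we construct such a wave approximately. Its swirl lies in a
thin disc perpendicular to the axis, and we let the radius of the disc shrink
slowly as it travels. The wave keeps its energy, so it accelerates. For $n\ge5$
it accelerates fast enough to make viscosity a small perturbation.

In the third step we correct the wave in three ways. We adjust its profile along
each vertical line by solving an ordinary differential equation. We bend the disc
by inverting a nonlocal operator, and this bending is what focuses the energy.
The latter operator has a one-dimensional cokernel, which we remove by adjusting
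the speed. The remaining errors gain a power of a small parameter but lose
derivatives. In the fourth step a smoothing operator and the Schauder--Tychonoff
theorem produce a correction whose residual vanishes to infinite order at $t=T$.
This residual is the force.

Singularities of related systems have been studied by many authors. Tao
\cite{Tao} proved blow-up for an averaged Navier--Stokes equation. Models with
weakened convection were studied numerically by Hou, Jin and Liu \cite{HJL}, and
in one dimension by Hou and Wang \cite{HW}. The idea of letting a smooth force
supply seeds that the flow then amplifies goes back to C\'ordoba and
Mart\'inez-Zoroa \cite{CM}. It is used by Palasek \cite{Pal} for a viscous shell
model, and in the forced Navier--Stokes singularity of OpenAI \cite{OAI}, whose
proof was simplified by Lei and Ren \cite{LR}. That construction relies on
convection and on oscillatory perturbations of an axisymmetric background, and it
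does not apply to \eqref{eq-u}--\eqref{eq-w}. The core of that solution carries no
atom of energy \cite{PG}. Alp\"oge and Buckmaster have announced an unforced
Type~I singularity (see \cite[Section 1.3]{LR}), and Leslie and Shvydkoy \cite{LS}
showed that Type~I singularities satisfy the energy equality. Theorem~\ref{main}
shows that, with smooth forcing, the structure retained by the Hou--Lei model does
not prevent an atom at the first singular time.

Some of our tools also have precedents. Lei and Ren \cite{LR} absorb a fixed loss
of derivatives by a frequency truncation, as we do in the fourth step. Our
vertical profile is a variant of Spitzer's isothermal slab \cite{Sp}, and our
nonlocal operator is an analogue of the bending operator for thin stellar discs
\cite{HT}.

Section 2 collects basic properties of the model. In Section 3 we define a family
of pulses, and in Section 4 we estimate their residuals. Theorem~\ref{main} is
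proved in Section 5. Section 6 shows that the restriction $n\ge5$ is sharp. The
nonlocal operator is inverted in Appendix A.

\section{Properties of the 3D model}

\subsection{Energy identity and uniqueness}

Let $G=(-\Delta)^{-1}$ and $\bw=(u,\sqrt2\,\nabla\psi)$. We call a solution smooth
on $[0,T)$ if $\bw\in C^\infty([0,T);H^k)$ for all $k$. The operator
$\nabla G\p_z$ is bounded on $L^2$, so the model has the form
\begin{equation}\label{eq-Q}
\bw_t=\nu\Delta\bw+Q(\bw,\bw)+(f,0),\qquad
\|Q(\mathbf v,\bw)\|_{L^2}\le C\big\||\mathbf v||\bw|\big\|_{L^2},
\end{equation}
with $Q$ bilinear. Gronwall's inequality in $L^2$ shows that smooth solutions are
unique. Testing \eqref{eq-u} with $u$ and \eqref{eq-w} with $2\psi$ gives
\begin{equation}\label{energy}
\frac12\frac{dE}{dt}+\nu\int|\nabla\bw|^2\,dX=\int fu\,dX .
\end{equation}

\subsection{The stream function of a moving pulse}

We use the position $s\in(0,1]$ of the pulse in place of time. Given a smooth
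speed $c(s)>0$ with $1/c$ integrable, put
\[
t(s)=\int_s^1\frac{ds'}{c(s')},\qquad T=t(0),
\]
and define
\[
\cD=\p_s+\p_z+\frac\nu c\Delta,\qquad
\cV F(s)=\int_s^1e^{\nu(t(s)-t(s'))\Delta}F(s')\,ds' .
\]
The operator $\cV$ will be applied only to functions vanishing near $s=1$.

\begin{lemma}\label{lem-psi}
Let $u(s,X)$ be smooth, supported in a bounded set, and zero near $s=1$. Put
$m=u^2/c$. The solution of \eqref{eq-w} with zero data satisfies
\begin{equation}\label{psi}
\psi=Gm+\cV G\cD m,\qquad \psi_z=\p_zGm+G\cD m+\cV G\cD^2m,
\end{equation}
and \eqref{eq-u} holds with
\begin{equation}\label{force}
f=c(u_z-\cD u)-2u\psi_z .
\end{equation}
Moreover, $\cV$ commutes with $\cD$, $G$ and $\nabla_X$, and
$|\cV GF|\le\int_s^1G|F(s')|\,ds'$.
\end{lemma}

\begin{proof}
Differentiating under the integral and integrating by parts in $s'$ give
\[
(\cD-\p_z)\cV F=-F=\cV(\cD-\p_z)F .
\]
Hence $\cD\cV=\cV\cD$ and $\p_z\cV F=F+\cV\cD F$. Duhamel's formula reads
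$\omega=\cV m_z$, and \eqref{psi} follows. Formula \eqref{force} follows from
$\p_t-\nu\Delta=c(\p_z-\cD)$. The last bound holds because the kernel of
$e^{\tau\Delta}G=\int_\tau^\infty e^{\tau'\Delta}d\tau'$ lies between $0$ and that
of $G$.
\end{proof}

\section{Construction of the pulse}

\subsection{Scales and notation}

Fix $n\ge5$ and a real number $K\ge20$. All scales are expressed through one
parameter $M\ge1$:
\[
s=M^{-K},\quad \ep=M^{-6},\quad a=\ep s,\quad \ell=(1+\log M)^2,\quad
Y=(y,\zeta)=\frac{(x,z-s)}a .
\]
The pulse will have radius $a$ and, near the axis, thickness $a/M$. We write
$F_1\asymp F_2$ if $F_1/F_2$ lies between two positive constants.

Let $|D|=(-\Delta_y)^{1/2}$ on $\R^{n-1}$, so that
$|D|F(y)=c_n\,\mathrm{p.v.}\!\int(F(y)-F(y'))|y-y'|^{-n}dy'$. Put
\[
\rho(y)=e^{-\sqrt{1+|y|^2}},\qquad \kappa=-\tfrac12|D|\rho .
\]
For a Schwartz function $F$ we have $|y|^n|D|F\to-c_n\int F$ at infinity. Thus
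$\kappa>0$ outside a ball. Fix a smooth radial $\kappa_+>0$ equal to $\kappa$ for
large $|y|$. Then
\begin{equation}\label{kappa}
\kappa_+\asymp(1+|y|)^{-n},\qquad |\p^\beta\kappa_+|\le C_\beta\kappa_+,\qquad
|\p^\beta\rho|\le C_\beta\rho .
\end{equation}
Define
\[
b=\frac{M\rho}{\sqrt8},\qquad h=(b^2+M\kappa_+)^{-1/2},\qquad
\theta=b^2h^2\in(0,1),
\]
and let $\Omega_j=\{M\ge1,\ |y|\le j\ell,\ |\zeta|\le jh\ell\}$. Fix a smooth
$\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Set
\[
\chi_j^y=\chi\Big(\frac{|y|}\ell-j\Big),\qquad
\chi_j^\zeta=\chi\Big(\frac{|\zeta|}{h\ell}-j\Big),\qquad
\chi_j=\chi_j^y\chi_j^\zeta .
\]
Then $\chi_j=1$ on $\Omega_j$, and $\chi_j$ is supported in $\Omega_{j+1}$.

We call $M^{-i}\p_M^j\p_y^\beta\p_\zeta^i$ a \emph{normalized derivative} of order
$2j+|\beta|+i$. Let $|F|_k$ be the pointwise maximum of the absolute values of the
normalized derivatives of $F$ of order at most $k$. We call $F$ \emph{flat} if
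every $|F|_k$ decays uniformly faster than any power of $M$.

The pulse depends on a triple $q=(q_1(M,y,\zeta),q_2(M,y),q_3(M))$ of smooth
functions, radial in $y$ and defined for all real values of their arguments. It
also depends on constants $M_1\ge2$, $M_0\ge M_1+2$ and $A_k$, where
$A_0=\dots=A_d=1$ and $d$ is specified below. We call $q$ \emph{admissible} if
\[
q=0\ \text{ for }M\le M_0,\qquad
|q|_k\le A_kM^{1/8}\ \text{ for }M\ge M_0\text{ and all }k .
\]
For a positive weight $\varpi$, the notation $F=O(\varpi)$ includes derivatives
and ignores logarithms. It means that for every $k$
\[
|F|_k\le C\ell^C\varpi\quad\text{on }\Omega_3,
\]
where $C$ depends only on $k,n,\nu,K,E_*$ and $A_0,\dots,A_{k+d}$. In particular
$C$ does not depend on $q$, $M_0$ or $M_1$. In Sections 3 and 4 we perform
finitely many operations on $q$, and each loses a number of derivatives that
depends on $n$ but not on $k$. We take $d=d(n)$ larger than the sum of these
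losses.

\subsection{The leading profile}

Let $w_\theta(\xi)$ be the even solution of
\[
w''=-\theta e^w-(1-\theta),\qquad w(0)=w'(0)=0,
\]
and put
\[
W_0=2\log b+w_\theta(\zeta/h),\qquad R_0=e^{W_0},\qquad
\sigma_0=\int R_0\,d\zeta .
\]
Then
\begin{equation}\label{W0}
\p_\zeta^2W_0=-R_0-M\kappa_+ .
\end{equation}

\begin{lemma}\label{lem-lead}
On $\Omega_3$ we have $1/(CM)\le h\le C\ell^{n/2}M^{-1/2}$ and
$h^{\pm1}=O(h^{\pm1})$. The functions $\p_MW_0$, $\nabla_yW_0$ and $h\p_\zeta W_0$
are $O(1)$. Moreover
\begin{gather*}
R_0\le Cb^2e^{-|\zeta|/(2h)}\le C\min(M^2,\zeta^{-2}),\\
\sigma_0\asymp b^2h\le1/h,\qquad \sigma_0=M\rho+O(M^{1/2}).
\end{gather*}
\end{lemma}

\begin{proof}
The bounds on $h$ follow from \eqref{kappa}, which also shows that all derivatives
of $\log b$, $\log h$ and $\sqrt\theta=bh$ are bounded. For $|\xi|\le1$ we have
$-1\le w_\theta''\le-e^{-1/2}$. By concavity, $w_\theta\le1-|\xi|/2$ on $\R$. This
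gives the bounds on $R_0$ and the first bound on $\sigma_0$.

Suppose that $v''+\theta e^{w_\theta}v=F$ and $v(0)=v'(0)=0$. Since
$\int|\xi|e^{w_\theta}d\xi\le C$, Gronwall's inequality applied to $v/\xi$ gives
\begin{equation}\label{gron}
|v/\xi|+|v'|\le C\Big|\int_0^\xi|F|\Big| .
\end{equation}
By induction, every derivative of $w_\theta(\xi)$ in $(\theta,\xi)$ grows at most
polynomially in $\xi$, uniformly for $\theta\in[0,1]$. The bounds on the
derivatives of $W_0$ follow, because $M^{-1}\p_\zeta=(Mh)^{-1}\p_\xi$.

It also follows that $I(\theta)=\int e^{w_\theta}d\xi$ is smooth on $[0,1]$. Since
$e^{w_1}=\operatorname{sech}^2(\xi/\sqrt2)$, we have $I(1)=\sqrt8$. Hence
\[
\sigma_0-M\rho=b\big(\sqrt\theta\,I(\theta)-\sqrt8\big)
=b(1-\theta)\,j(\sqrt\theta)
\]
with $j$ smooth on $[0,1]$. Finally
$b(1-\theta)=\sqrt\theta\,M\kappa_+h=O(M^{1/2})$.
\end{proof}

In particular $|\zeta|\le C$ and $|Y|\le C\ell$ on $\Omega_3$.

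\subsection{The corrected profile}

The bending of the disc is governed by the operator
\[
L\eta=|D|(\rho\eta)-\eta|D|\rho .
\]

\begin{lemma}\label{lem-L}
There are linear maps that assign to each radial $F\in\bigcap_kH^k(\R^{n-1})$ a
radial function $\eta$ and a number $\Gamma$ such that
\[
L\eta=F-\Gamma\rho,\qquad
|\Gamma|+(1+|y|)^{-n}|\p^\beta\eta|\le C_\beta\|F\|_{H^{|\beta|+n+1}} .
\]
\end{lemma}

The proof is in Appendix A. Given an admissible $q$, we use this lemma to define
$\eta(M,y)$ and $\Gamma(M)$ by
\begin{equation}\label{def-eta}
L\eta=M^{-5/4}\big(\chi_3^yq_2-\Gamma\rho\big).
\end{equation}
We define $\phi(M,y,\zeta)$ by
\begin{equation}\label{def-phi}
\phi_{\zeta\zeta}+R_0\phi=\frac{q_1}h,\qquad \phi|_{\zeta=0}=0,\qquad
\int_\R\zeta R_0\phi\,d\zeta=0 .
\end{equation}
This problem has a unique solution. Indeed, by \eqref{W0} the homogeneous
solutions vanishing at $\zeta=0$ are the multiples of $\p_\zeta W_0$, and
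$\int\zeta R_0\p_\zeta W_0\,d\zeta=-\sigma_0\ne0$. Now set
\[
W=W_0(M,y,\zeta-\eta)+\phi,\qquad U=\chi_1e^{W/2},\qquad R=U^2,
\]
and
\[
\sigma=\int R\,d\zeta,\qquad
\cE=\int R\,dY+\frac12\int R\,GR\,dY .
\]
Here and below, $G$ acts in the variable $Y$ when it is applied to $R$. We write
$R_0^\eta=R_0(M,y,\zeta-\eta)$, and we denote vertical averages by
\[
\overline F=\frac{\int F\,(\chi_1^\zeta)^2e^Wd\zeta}
{\int(\chi_1^\zeta)^2e^Wd\zeta}.
\]

\begin{lemma}\label{lem-corr}
If $M_0$ is large enough, the following hold for every admissible $q$.
\begin{itemize}
\item[(a)] $\phi=O(M^{1/8}h)$, $\eta=O(M^{-9/8})$, and $|W-W_0|\le1$ on
$\Omega_3$. The functions $\p_MW$, $\nabla_yW$ and $M^{-1}\p_\zeta W$ are $O(1)$,
and $R=O(R_0)$.
\item[(b)] $e^W=R_0^\eta+R_0\phi+R_0\,O\big(\min(h,M^{-3/4})\big)$.
\item[(c)] $\sigma=M\rho+O(M^{1/2})$ and $\overline\zeta=\eta+O(M^{-5/4})$.
\item[(d)] $\int R\,dY\asymp M$, $\cE\asymp M^2$ and $\cE=O(M^2)$.
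\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\xi=\zeta/h$. By \eqref{gron}, the solution $\phi_1$ of the equation in
\eqref{def-phi} with zero Cauchy data satisfies
\[
|\phi_1|+h|\p_\zeta\phi_1|\le CM^{1/8}h(1+|\xi|)^2\qquad\text{for all }\zeta .
\]
Its derivatives in $(M,y)$ at fixed $\zeta$ solve the same problem. Their sources
contain derivatives of $q_1/h$ and products of derivatives of $R_0$ with lower
derivatives of $\phi_1$. By induction they obey the same bound, with a larger
power of $1+|\xi|$. Higher $\zeta$ derivatives are bounded by the equation and
$M^{-1}\le Ch$. Since
\[
\phi=\phi_1+\sigma_0^{-1}\p_\zeta W_0\int\zeta R_0\phi_1\,d\zeta,
\]
we get $\phi=O(M^{1/8}h)$.

The bound on $\eta$ follows from Lemma \ref{lem-L}. It gives
$M\eta=O(M^{-1/8})$, so the shift by $\eta$ preserves the bounds on normalized
derivatives, and
\[
W_0(M,y,\zeta-\eta)-W_0=O(M^{-9/8}/h).
\]
Thus $W-W_0=O(M^{-1/8})$. The undifferentiated bounds involve only
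$A_0=\dots=A_d=1$, and $\phi=\eta=0$ for $M\le M_0$. So a large $M_0$ ensures
$|\eta|\le h$ and $|W-W_0|\le1$ everywhere on $\Omega_3$. The rest of (a) follows
from Lemma \ref{lem-lead}.

(b) We have $R_0^\eta=R_0(1+O(M^{-9/8}/h))$, and therefore
\[
R_0^\eta(e^\phi-1)=R_0\phi+R_0\,O(M^{1/4}h^2+M^{-1}).
\]
Both terms in the last bracket are $O(h)$ and $O(M^{-3/4})$.

(c) Where $\chi_1^y\ne1$ we have $b\le Me^{-\ell}$. Where $\chi_1^\zeta\ne1$ we
have $R_0\le Cb^2e^{-\ell/2}$. So inserting or removing these cutoffs produces
errors that are $O(M^{-p})$ for every $p$, also in vertical averages. We call them
\emph{cutoff errors}. Up to such errors, (b) and \eqref{def-phi} give
\[
\int e^Wd\zeta=\sigma_0\big(1+O(M^{1/8}h)\big),\qquad
\int\zeta e^Wd\zeta=\sigma_0\big(\eta+O(hM^{-3/4})\big).
\]
Since $\sigma_0h=O(1)$ and $h=O(M^{-1/2})$, both claims follow.

(d) We have $\sigma\le CM\rho$, and the mass of $R$ in a fixed ball is at least
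$M/C$. The kernel of $G$ is bounded below on bounded sets. It is bounded above by
$C|y-y'|^{2-n}$, which is locally integrable on $\R^{n-1}$. This proves (d), since
the derivatives of $R$ in $M$ are $O(R_0)$.
\end{proof}

It remains to choose the speed. We define $E_p$, $c$ and $u$ by
\begin{gather}
E_p=E_*\exp\int_M^\infty\frac{q_3(\mu)}{\mu^3}\,d\mu,\qquad
\frac14c^2a^{n-2}\cE=E_p,\label{def-c}\\
u=\big(1-\chi(M-M_1)\big)\frac c{2a}\,U .\label{def-u}
\end{gather}
With $m=u^2/c$, a change of variables gives
\begin{equation}\label{Ep}
E_p=\int u^2dX+2\int m\,Gm\,dX\qquad\text{for }M\ge M_1+1 .
\end{equation}
Since $E_p\asymp1$, Lemma \ref{lem-corr}(d) gives
\begin{equation}\label{c}
c\asymp a^{1-n/2}M^{-1},\qquad c^{\pm1}=O(c^{\pm1}),\qquad
\frac\nu{ca}=O\big(Ma^{(n-4)/2}\big)=O(\ep^2).
\end{equation}
The last step uses $a\le M^{-26}$ and $n\ge5$. This is where the supercriticality
of the energy enters.

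\section{Estimates of the residual}

Let $\psi$ and $f$ be given by Lemma \ref{lem-psi}. For $M\ge M_1+1$ put
$\tilde u=\frac c{2a}e^{W/2}$, so that $u=\chi_1\tilde u$. By \eqref{psi} and
\eqref{force},
\begin{equation}\label{f-N}
f=\frac{c^2}{4a^2}\,U\cN+\text{cutoff error},\qquad
\cN=W_\zeta-\p_\zeta GR-B_1-B_2,
\end{equation}
where
\[
B_1=2a\frac{\cD\tilde u}{\tilde u}+\frac{4a}cG\cD m,\qquad
B_2=\frac{4a}c\,\cV G\cD^2m .
\]
Our goal is to choose $q$ so that $\cN$ is flat on $\Omega_2$.

\subsection{The potential of a thin disc}

\begin{lemma}\label{lem-pot}
We have
\begin{align}
\p_\zeta GR&=-\frac12\int\sgn(\zeta-\zeta')R(y,\zeta')\,d\zeta'
+\frac12\big(\zeta|D|\sigma-|D|(\sigma\overline\zeta)\big)+O(M^{-1/2}),
\label{pot1}\\
\p_\zeta^2GR&=-R-M\kappa+O(M^{1/2}).\label{pot2}
\end{align}
\end{lemma}

\begin{proof}
The Fourier transform in $y$ gives
\begin{align*}
\p_\zeta GR&=-\frac12\int\sgn(\zeta-\zeta')\,e^{-|\zeta-\zeta'||D|}
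R(\cdot,\zeta')\,d\zeta',\\
\p_\zeta^2GR&=-R+\frac12\int|D|e^{-|\zeta-\zeta'||D|}R(\cdot,\zeta')\,d\zeta' .
\end{align*}
We expand the exponential. Every term, including the remainder, is a convolution
in $Y$, so normalized derivatives can be moved onto $R$. On the relevant sets
$|\zeta-\zeta'|\le C\ell^CM^{-1/2}$. By Lemmas \ref{lem-lead} and \ref{lem-corr},
$R$ and each of its normalized derivatives satisfy
\[
\int\|R(\cdot,\zeta')\|_{H^k}\,d\zeta'
\le C\ell^C\int\min(M^2,\zeta'^{-2})\,d\zeta'\le C\ell^CM .
\]
By the Sobolev embedding, the Taylor remainder of order $j$ is therefore
$O(M^{1-j/2})$.

For \eqref{pot2} we take $j=1$. By Lemma \ref{lem-corr}(c) and the decay of
$\rho$, the difference $\sigma-M\rho$ is $O(M^{1/2})$ in each $H^k(\R^{n-1})$.
Hence $\frac12|D|\sigma=-M\kappa+O(M^{1/2})$.

For \eqref{pot1} we take $j=3$. The terms of order zero and one are those
displayed. The term of order two is local in $y$, namely
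\[
\frac14\int\sgn(\zeta-\zeta')(\zeta-\zeta')^2\Delta_yR(y,\zeta')\,d\zeta'
=O(h^2\sigma_0)=O(M^{-1/2}).
\]
\end{proof}

\subsection{Slow variation, viscosity and the wake}

In the variables $(M,Y)$,
\[
\frac sM\,\cD=-\frac1K\p_M-\frac{K+6}{KM}\,Y\cdot\nabla_Y
+\frac\nu{ca\ep M}\,\Delta_Y .
\]
By \eqref{c}, the last two terms are combinations of normalized spatial
derivatives of order at most two with $O(1)$ coefficients. So $\frac sM\cD$
preserves $O$-bounds with a loss of two derivatives, and it may replace $\p_M$ in
the definition of these bounds. This is why $\p_M$ was given order two. Since
$m=O(cM^2/a^2)$, we obtain
\begin{equation}\label{Dm}
|\p_x^\beta\p_z^i\cD^jm|\le C\ell^C\,
a^{-|\beta|}\Big(\frac Ma\Big)^i\Big(\frac Ms\Big)^j\frac{cM^2}{a^2}.
\end{equation}

\begin{lemma}\label{lem-wake}
Suppose that $a\Theta(s)$ is comparable to a negative power of $s$. If $F$ is
supported in $\Omega_2$ and $|F|\le\ell^{C_0}\Theta/a^2$, then
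\[
\int_s^1G|F(s')|\,ds'\le C\ell^Ca\Theta(s)\qquad\text{on }\Omega_3 .
\]
Moreover, $B_1=O(\ep M^3)$ and $B_2=O(\ep^2M^4)$.
\end{lemma}

\begin{proof}
Write $a'=a(s')$ and $\ell'=\ell(s')$, so that $a'\ge a$ and $\ell'\le\ell$. The
function $F(s')$ is supported within distance $Ca'\ell'$ of $(0,s')$, while
$|z-s|\le Ca$ on $\Omega_3$. Hence
\[
G|F(s')|\le C\ell^C\,\Theta(s')\Big(\frac{a'}{a'+s'-s}\Big)^{n-2}.
\]
The integral over $s'\le2s$ is at most $C\ell^Ca\Theta(s)$, because $n-2>1$. For
$s'\ge2s$ the last factor is at most $2a'/s'$, and
$\int_{2s}^1a'\Theta(s')\,ds'/s'\le Ca\Theta(s)$. This proves the first claim.

By Lemma \ref{lem-psi},
\[
\p_x^\beta\p_z^i\cD^j\,\cV G\cD^2m=\cV G\,\p_x^\beta\p_z^i\cD^{j+2}m .
\]
We apply the first claim and \eqref{Dm} with
$\Theta=a^{-|\beta|}(M/a)^i(M/s)^j\,cM^4/s^2$. The hypothesis on $\Theta$ holds by
\eqref{c}. This gives $\cV G\cD^2m=O(acM^4/s^2)$, that is, $B_2=O(\ep^2M^4)$.

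Finally, Lemma \ref{lem-corr}(a) gives $a\cD\tilde u/\tilde u=O(\ep M)$. The
function $\cD m=O(cM^3/(sa^2))$ is supported in $|Y|\le C\ell$, so
$G\cD m=O(cM^3/s)$. Thus $B_1=O(\ep M^3)$.
\end{proof}

\subsection{The three residuals}

We split the equation $\cN=0$ into three parts:
\[
P_1=h\,\p_\zeta\cN,\qquad P_2=2M^{1/4}\overline\cN+\Gamma\rho,\qquad
P_3=-\frac{KM^2}{\ep\cE}\int R\cN\,dY .
\]
The following estimate is the heart of the proof. Although $q$ may be as large as
$M^{1/8}$, the errors are only logarithmic.

\begin{proposition}\label{prop-P}
For $M\ge M_1+1$ and $j=1,2,3$, we have $P_j=q_j+O(1)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-wake}, $B_1+B_2=O(M^{-3})$. From \eqref{W0}, \eqref{pot2} and
Lemma \ref{lem-corr}(b) we get
\begin{align*}
\p_\zeta\cN&=-R_0^\eta-M\kappa_++\phi_{\zeta\zeta}+e^W+M\kappa+O(M^{1/2})\\
&=\phi_{\zeta\zeta}+R_0\phi+R_0\,O(h)+M(\kappa-\kappa_+)+O(M^{1/2}).
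\end{align*}
Each of the last three terms is $O(1/h)$. Indeed, $R_0\le h^{-2}$ and
$h=O(M^{-1/2})$, while $\kappa-\kappa_+$ is supported in a fixed ball, on which
$1/h\asymp M$. So $P_1=q_1+O(1)$ by \eqref{def-phi}.

Next we average $\cN$ along vertical lines. Integration by parts shows that
$\overline{W_\zeta}$ is a cutoff error. The average of the first term in
\eqref{pot1} is zero by antisymmetry. Therefore
\[
2\overline\cN=|D|(\sigma\overline\zeta)-\overline\zeta\,|D|\sigma+O(M^{-1/2}).
\]
By Lemma \ref{lem-corr}(c), $\sigma\overline\zeta-M\rho\eta$ is $O(M^{-1/4})$.
This also holds in each $H^k(\R^{n-1})$, since $\sigma=0$ for $|y|\ge2\ell$ and
$\eta$ grows at most polynomially. Likewise
$\overline\zeta\,|D|\sigma=M\eta|D|\rho+O(M^{-1/4})$. Thus
\[
2\overline\cN=ML\eta+O(M^{-1/4}),
\]
and $P_2=q_2+O(1)$ by \eqref{def-eta}.

For $P_3$, note that $\int R\,\p_\zeta GR\,dY=0$ and that $\int RW_\zeta\,dY$ is a
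cutoff error. Since $R\,dY=4c^{-2}a^{2-n}u^2dX$, up to a cutoff error
\[
\int RB_1\,dY=\frac{4a}{c^2a^{n-2}}\int\big(2u\,\cD u+4m\,G\cD m\big)\,dX .
\]
The $\p_z$ part of $\cD$ contributes nothing, and by \eqref{Ep} the $\p_s$ part
of the last integral is $dE_p/ds$. Using \eqref{def-c}, we find that the right
side equals
\[
\ep\cE\,\frac s{E_p}\frac{dE_p}{ds}
-\frac\nu{ca}\int\big(2|\nabla_YU|^2+R^2\big)\,dY
=\frac{\ep\cE}{KM^2}\,q_3+O(\ep^2M^3).
\]
Also $\int RB_2\,dY=O(\ep^2M^5)$. Since $\cE\asymp M^2$, we conclude that
$P_3=q_3+O(\ep M^5)=q_3+O(1)$.
\end{proof}

\section{Blow-up of the 3D model with full viscosity}

\subsection{A pulse with flat residual}

\begin{proposition}\label{prop-flat}
For each $M_1\ge2$ there are constants $M_0$, $A_k$ and an admissible $q$ such
that $\cN$ is flat on $\Omega_2$.
\end{proposition}

\begin{proof}
Define
\[
\Phi(q)=\big(1-\chi(M-M_1-1)\big)
\big(\chi_2(q_1-P_1),\ \chi_2^y(q_2-P_2),\ q_3-P_3\big),
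\]
extended by zero. By Proposition \ref{prop-P},
\begin{equation}\label{Phi}
|\Phi(q)|_k\le C_kM^{1/16},
\end{equation}
where $C_k$ depends on $A_0,\dots,A_{k+d}$ but not on the later $A_j$ or on $M_0$.

We compensate for the loss of $d$ derivatives by smoothing. Let
$\gamma=1/(32(d+2))$. Let $\varphi$ be a real Schwartz function of $(M,y,\zeta)$,
radial in $y$, with integral one and all higher moments zero. Let $\varphi_j$ be
its $L^1$-preserving rescaling to width $2^{-\gamma j}$ in $(M,y)$ and width
$2^{-(1+\gamma)j}$ in $\zeta$. With a smooth dyadic partition of unity
$\beta_j(M)$ on $M\ge2$, subordinate to the intervals $[2^{j-1},2^{j+1}]$, put
\[
JF=\sum_j\beta_j\,(\varphi_j*F).
\]
The operator $J$ preserves radial symmetry and independence of $y$ or $\zeta$. A
normalized derivative of order $k+i$ can be split so that a part of order at most
$k$ falls on $F$ and at most $i+1$ differentiations fall on $\varphi_j$. Each of
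the latter costs $M^\gamma$. Hence \eqref{Phi} gives
\begin{equation}\label{J}
|J\Phi(q)|_{k+i}\le C_{k,i}\,C_k\,M^{1/16+\gamma(i+1)},
\end{equation}
with $C_{k,i}$ independent of $q$, $M_0$ and the $A_j$. Also, by Taylor's formula,
the vanishing moments and \eqref{Phi} for all $k$, the difference
$\Phi(q)-J\Phi(q)$ is flat.

Consider the map
\[
\Psi(q)=\big(1-\chi(M-M_0)\big)J\Phi(q).
\]
By \eqref{J} with $k=0$ and $i=d$, we have $|\Psi(q)|_d\le CM^{3/32}$, where $C$
depends only on the fixed parameters. Choose $M_0$ so large that Lemma
\ref{lem-corr} applies and $CM^{3/32}\le M^{1/8}$ for $M\ge M_0$. Next suppose
that $A_0,\dots,A_{k+d}$ have been chosen. They determine $C_k$, and \eqref{J}
with $i=d+1$ gives $|\Psi(q)|_{k+d+1}\le C'C_kM^{1/8}$. We set
$A_{k+d+1}=C'C_k$. With these choices $\Psi$ maps admissible triples to admissible
triples.

The admissible triples form a nonempty convex set. By the Arzel\`a--Ascoli theorem
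this set is compact for locally uniform convergence of all derivatives. The map
$\Psi$ is continuous on it. Indeed, the only places where $q$ enters over an
unbounded region are the integrals in \eqref{def-phi}, \eqref{def-c} and $J$, and
there dominated convergence applies. The Schauder--Tychonoff theorem gives a fixed
point $q=\Psi(q)$.

For this $q$ the difference $q-\Phi(q)$ is flat. On $\Omega_2$ it equals
$(P_1,P_2,P_3)$ for large $M$. Flatness of $P_1$ shows that $\cN-\overline\cN$ is
flat on $\Omega_2$. Flatness of $P_2$ then shows that
\[
\cN+\tfrac12M^{-1/4}\,\Gamma\rho\quad\text{is flat on }\Omega_2 .
\]
Multiply by $R$ and integrate. Since $P_3$ is flat and $\int\sigma\rho\,dy\asymp M$,
the function $\Gamma$ is flat. Hence so is $\cN$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Choose $K$ so that
\[
p:=K-1+\frac{(n-2)(K+6)}2=\frac7\delta .
\]
The value $K=20$ gives $p=13n-7$, and $7/\delta\ge14n$, so $K\ge20$. Take $q$ from
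Proposition \ref{prop-flat}, with $M_1$ to be fixed below. Define $u$ by
\eqref{def-u}, and $\psi$ and $f$ by Lemma \ref{lem-psi}. These functions are
axisymmetric and vanish for small $t$, and $(u,\psi)$ is a smooth solution of
\eqref{eq-u}--\eqref{eq-w} on $[0,T)$. By Section 2.1 it is the only one.

\medskip\noindent\emph{The force.}
By \eqref{c},
\[
T-t=\int_0^s\frac{ds'}{c(s')}\asymp\frac sc\asymp M^{-p}.
\]
The support of $f$ lies in that of $u$, and hence in $\Omega_2$. By \eqref{f-N}
and Proposition \ref{prop-flat}, $f$ is flat. Each derivative in $(X,t)$ costs
only a power of $M$. So all derivatives of $f$ tend to zero uniformly as
$t\uparrow T$, and the extension of $f$ by zero lies in
$C_c^\infty(\R^n\times(0,\infty))$.

\medskip\noindent\emph{The blow-up rate.}
The support of $u$ lies within distance $Ca\ell$ of $(0,s)$, so it shrinks to the
origin. Since $\max U\asymp M$,
\[
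\|u\|_{L^\infty}\asymp\frac{cM}a=\frac cs\,M^7\asymp(T-t)^{-1-7/p}.
\]
This proves (i).

\medskip\noindent\emph{The energy of the pulse.}
We have $\int u^2dX=E_p\,\cE^{-1}\int R\,dY\asymp1/M$, which tends to zero. Since
$E_p\to E_*$, formula \eqref{Ep} gives $2\|\nabla Gm\|_{L^2}^2\to E_*$. Outside
any fixed ball about the origin, and for $t$ close to $T$,
\[
|\nabla Gm|\le C\|m\|_{L^1}|X|^{1-n},\qquad
\|m\|_{L^1}\le Ca^{(n-2)/2}\to0 .
\]
Therefore $2|\nabla Gm|^2dX\rightharpoonup E_*\delta_{X=0}$, and
$\nabla Gm\rightharpoonup0$ in $L^2$.

\medskip\noindent\emph{The energy of the wake.}
By \eqref{psi}, the rest of $\psi$ is $\psi^w=\cV G\cD m$. For $s<s_1$, let
$\psi^w_{s_1}$ be the part of the integral defining $\psi^w$ that comes from
$s'\le s_1$. The kernel of $e^{\tau\Delta}G$ is bounded by that of $G$, so
\[
\|\nabla\psi^w_{s_1}\|_{L^2}^2\le2\int_0^{s_1}\!\!\int|\cD m(s'')|
\Big(\int_{s''}^1G|\cD m(s')|\,ds'\Big)\,dX\,ds'' .
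\]
By \eqref{Dm}, $\|\cD m\|_{L^1}\le C\ell^CcM^3a^{n-2}/s$. By Lemma \ref{lem-wake}
with $\Theta=cM^3/s$, the bracket is at most $C\ell^CcM^3\ep$. Since
$c^2a^{n-2}\asymp M^{-2}$ and $\ep=M^{-6}$, we obtain
\begin{equation}\label{wake}
\|\nabla\psi^w_{s_1}\|_{L^2}^2\le C\int_0^{s_1}\ell^CM^{-2}\,\frac{ds''}{s''}
\le\frac C{M(s_1)} .
\end{equation}
The constant is independent of $s$ and of $M_1$.

For fixed $s_1$, the function $\nabla(\psi^w-\psi^w_{s_1})$ evolves by the heat
flow, so it converges in $L^2$ as $t\uparrow T$. By \eqref{wake}, $\nabla\psi^w$
therefore converges strongly in $L^2$ to a limit $\nabla\psi_*$. Since $m=0$ for
$M\le M_1$, the same bound gives $\|\nabla\psi_*\|_{L^2}^2\le C/M_1$. We fix $M_1$
so that this is at most $\epsilon_0^2$, and (ii) follows.

Finally, $\nabla Gm\cdot\nabla\psi^w\to0$ in $L^1$, because the first factor
concentrates at a point and the second converges strongly. This proves (iii) and
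completes the proof of Theorem \ref{main}.\hfill$\Box$

\section{Global regularity in low dimensions}

The standard energy argument shows that the range of dimensions in Theorem
\ref{main} cannot be enlarged.

\begin{proposition}
Let $2\le n\le4$, $\nu>0$ and $f\in C_c^\infty(\R^n\times[0,\infty))$. If
$\bw(0)\in H^k$ for all $k$, then the solution of \eqref{eq-u}--\eqref{eq-w} is
smooth for all time.
\end{proposition}

\begin{proof}
By \eqref{energy}, $\int\|\bw\|_{H^1}^2dt$ is finite over every bounded interval
of existence. Testing \eqref{eq-Q} with $\bw-\Delta\bw$ and using
$H^1\subset L^4$ gives
\[
\frac d{dt}\|\bw\|_{H^1}^2\le
C\big(\|\bw\|_{H^1}^4+\|\bw\|_{H^1}^2+\|f\|_{L^2}^2\big).
\]
By Gronwall's inequality, $\|\bw\|_{H^1}$ and hence $\|\bw\|_{L^4}$ stay bounded
on such intervals. Moreover
\[
\|e^{\nu t\Delta}Q(\bw,\bw)\|_{L^4}\le Ct^{-n/8}\|\bw\|_{L^4}^2,\qquad n/8<1 .
\]
So the local existence time depends only on the $L^4$ norm and on $f$, and the
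usual parabolic bootstrap continues the smooth solution.
\end{proof}

\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A.}

\begin{proof}\textbf{of Lemma \ref{lem-L}.}
Put $v=\rho\eta$ and $V=2\kappa/\rho$. Then $L\eta=(|D|+V)v$. By \eqref{kappa},
$V\to+\infty$ at infinity, and for a suitable constant $C_0$
\begin{equation}\label{V}
V+C_0\ge1,\qquad |\p^\beta V|\le C_\beta(V+C_0).
\end{equation}
The quadratic form of $|D|+V$ is closed on the space with norm
\[
\|v\|_*^2=\|v\|_{H^{1/2}}^2+\int(V+C_0)v^2\,dy .
\]
This space embeds compactly in $L^2$, so $|D|+V$ has compact resolvent.

The function $\rho$ lies in this space, and $(|D|+V)\rho=0$. We use the ground
state representation, as in \cite{FLS}. With primes denoting values at $y'$, we
have
\[
(v-v')^2-\rho\rho'(\eta-\eta')^2=(\rho-\rho')(\rho\eta^2-\rho'\eta'^2).
\]
For $v\in C_c^\infty$ this identity gives
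\[
\int v\,(|D|+V)v\,dy=\frac{c_n}2\iint
\frac{\rho\rho'(\eta-\eta')^2}{|y-y'|^n}\,dy\,dy' .
\]
By density and Fatou's lemma, the form is bounded below by the right side on its
whole domain. Hence the kernel of $|D|+V$ is spanned by $\rho$.

Set $\Gamma=\int F\rho/\int\rho^2$. By the Fredholm alternative there is a unique
$v\perp\rho$ with
\[
(|D|+V)v=F-\Gamma\rho,\qquad \|v\|_*\le C\|F\|_{L^2}.
\]
By uniqueness $v$ is radial. Now apply $\p^\beta$ to the equation and test with
$\p^\beta v$. By \eqref{V}, the terms in which $V$ is differentiated are bounded
by
\[
C\|\p^\beta v\|_*\sum_{|\alpha|<|\beta|}\|\p^\alpha v\|_* .
\]
The term $C_0\|\p^\beta v\|_{L^2}^2$ is absorbed by interpolation with a lower
derivative. These steps are justified by difference quotients, since \eqref{V}
makes $V+C_0$ comparable to its translates by vectors of length at most one. By
induction,
\[
\|v\|_{H^k}\le C_k\|F\|_{H^k}\qquad\text{for all }k .
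\]

On a fixed ball we estimate $\eta=v/\rho$ directly. Outside a sufficiently large
ball the equation gives
\[
\eta=\frac{F-\Gamma\rho-|D|v}{2\kappa_+}.
\]
The stated bound now follows from \eqref{kappa} and the Sobolev embedding.
\end{proof}

\end{document}
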